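\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\Q}{\mathscr Q}
\newcommand{\Nn}{\mathscr N}
\newcommand{\LS}{\mathbf L}
\newcommand{\vr}{\varrho}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{\bf Sharp Criteria for Functional Inequalities of Reaction-Diffusion Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the particle systems of R\"ockner and Wang, in which the number of particles is a reversible Markov chain with total jump rates $q_n$. For independent particles we determine the log-Sobolev constant up to a factor $4$, for every chain and every one-particle motion. It is comparable to the smaller of two constants: that of the chain, and that of one particle which, besides moving, is resampled at rate $\inf_n q_n/n$. This replaces the exponential moment condition of R\"ockner and Wang by a necessary and sufficient one. We also compute the spectral gap exactly, and characterize the super log-Sobolev inequality and the inequalities between Poincar\'e and log-Sobolev. For interacting particles we give a lower bound on the spectral profile that is essentially optimal in terms of the chain and the profiles of the $n$-particle motions. It shows, with no further hypothesis, that the super Poincar\'e inequality holds exactly when it holds for the chain and for each of these motions. Examples show that the moment condition is not necessary and cannot simply be dropped.
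\end{abstract}

\section{Introduction}

R\"ockner and Wang \cite{RW} introduced a model of finitely many particles that move on a Polish space $E$, are born, and die. They asked how its functional inequalities depend on the reaction (births and deaths) and on the diffusion (the motion). Our aim is to give necessary and sufficient conditions, and sharp estimates of the constants.

The number of particles is a Markov chain on $\mathbb Z_+$ with rates $Q=(q_{nm})$ and a reversible probability measure $\vr$:
\[
\vr_n>0,\qquad \vr_nq_{nm}=\vr_mq_{mn},\qquad q_n:=\sum_{m\ne n}q_{nm}<\infty .
\]
Given that there are $n$ particles, their equilibrium law is a symmetric probability measure $\mu^{(n)}$ on $E^n$. These laws are consistent, so they are the marginals of an exchangeable measure $\mu$ on $E^{\mathbb N}$.\footnote{Condition $(H_2)$ of \cite{RW} asks only that $\mu^{(n)}$ be equivalent to the marginal of $\mu^{(m)}$. However, the birth kernels there disintegrate $\mu^{(m)}$ over $\mu^{(n)}$, and they must have mass one for the particle number to be the $Q$-process, as is used in \cite[Proposition 2.1]{RW}. This forces consistency. We do not need condition $(H_3)$ of \cite{RW}.}

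Let $H_n\subset L^2(\mu)$ be the space of symmetric functions of $x_1,\dots,x_n$, with $H_0=\mathbb R$. We identify a function $F$ on the space of finite configurations with its sequence of restrictions $F_n\in H_n$. The equilibrium measure is $\pi(F)=\sum_n\vr_n\mu(F_n)$. For $n\ge1$, the motion of $n$ particles is given by a conservative symmetric Dirichlet form $\E_0^{(n)}$ on $H_n$. Put
\begin{align*}
\E_Q(u)&=\sum_{n<m}\vr_nq_{nm}(u_m-u_n)^2,&
\E_R(F)&=\sum_{n<m}\vr_nq_{nm}\|F_m-F_n\|_2^2,\\
\E_0(F)&=\sum_{n\ge1}\vr_n\E_0^{(n)}(F_n),&
\E&=\E_R+\E_0 .
\end{align*}
These forms have their maximal domains, and every form equals $+\infty$ outside its domain. We call the particles \emph{independent} if $\mu=\nu^{\mathbb N}$, where $\nu$ is not a Dirac measure, and $\E_0^{(n)}$ is the sum over the $n$ coordinates of one conservative Dirichlet form $\E_\nu$ on $L^2(\nu)$. The case $\E_\nu=0$ is allowed.

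Let $\D$ be a conservative Dirichlet form on a probability space. Put $D_p(f)=\|f\|_2^2-\|f\|_p^2$, and let $\phi\in C([1,2])$ be decreasing and positive on $[1,2)$. We write $\gap(\D)$, $\LS(\D)$ and $\lambda_\phi(\D)$ for the largest constants $\lambda$ in, respectively,
\[
\lambda\Var(f)\le\D(f),\qquad \lambda\Ent(f^2)\le\D(f),\qquad
\lambda\sup_{1\le p<2}\frac{D_p(f)}{\phi(p)}\le\D(f).
\]
The last family \cite{LO,W05} interpolates between the first two. The \emph{defective} log-Sobolev inequality $LS(C,C')$ is
\[
\Ent(f^2)\le C\D(f)+C'\|f\|_2^2 .
\]
The \emph{super} log-Sobolev inequality means that for every $C>0$ this holds with some $C'$. The \emph{super Poincar\'e} inequality means that for every $r>0$ there is $\beta$ such that $\|f\|_2^2\le r\D(f)+\beta\|f\|_1^2$.

It is proved in \cite[Theorems 3.1 and 4.1]{RW} that
\begin{equation}\label{old}
\begin{gathered}
\vr_0\gap(\E_Q)\le\gap(\E_R)\le\gap(\E_Q),\\
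\lambda_\phi(\E_Q)\wedge\inf_n\lambda_\phi(\E_0^{(n)})\le\lambda_\phi(\E)\le\lambda_\phi(\E_Q).
\end{gathered}
\end{equation}
For independent particles, \cite[Section 4]{RW} also shows that $\E$ satisfies a defective or super log-Sobolev inequality exactly when $\E_Q$ and $\E_\nu$ do, provided that
\begin{equation}\label{mom}
\sum_n\vr_ne^{\delta n}<\infty\quad\text{for some }\delta>0 .
\end{equation}
The same equivalence is obtained there for the super Poincar\'e inequality, provided that $\gap(\E_\nu)>0$.

Our main result, Theorem \ref{main}, states that for independent particles
\begin{equation}\label{intro}
\frac14\le\frac{\LS(\E)}{\LS(\E_Q)\wedge\LS(\E_\nu+\kappa\Var)}\le4,
\qquad \kappa:=\inf_{n\ge1}\frac{q_n}{n},
\end{equation}
where numerator and denominator vanish together. The reason is that the reaction acts as an additional motion: it dominates the dynamics that resamples each of $n$ particles at rate $q_n/(2n+1)$ (Lemma \ref{chaos}). It follows that the correct substitute for \eqref{mom} is $\liminf q_n/n>0$ in the defective case with $\LS(\E_\nu)=0$, and $q_n/n\to\infty$ in the super log-Sobolev case (Corollary \ref{crit}).

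For independent particles we also obtain the identity
\[
\gap(\E)=\gap(\E_Q)\wedge\big(\lambda_1+\gap(\E_\nu)\big),
\]
where $\lambda_1$ is an eigenvalue on $\mathbb Z_+$ depending only on $Q$ (Theorem \ref{gap}). Theorem \ref{phi} gives a necessary and sufficient condition for $\lambda_\phi(\E)>0$.

For interacting particles, Theorem \ref{prof} bounds the spectral profile of $\E$ by means of a Schr\"odinger operator on $\mathbb Z_+$, and shows that the bound is essentially attained. This removes both independence and the spectral gap assumption from the super Poincar\'e criterion of \cite{RW}.

Three limitations should be stated. We do not claim that the factor $4$ is optimal. For intermediate $\phi$ we characterize positivity, but have no analogue of \eqref{intro}. For interacting particles our log-Sobolev condition is optimal for the class of systems with prescribed $n$-particle profiles, but we do not show it to be necessary for each individual system.

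The closest later work known to us concerns special choices of $\vr$. Following Wu \cite{Wu}, Deng and Wang \cite{DW} found sharp convergence rates for second quantization forms on Poisson space, where the log-Sobolev inequality fails. Deng \cite{Deng} proved Poincar\'e inequalities for mixed Poisson measures. Transport inequalities for a random number of independent points appear in \cite{GHP}. Spectral gaps for Gibbsian birth and death dynamics, a different model, are studied in \cite{KKO}. General decomposition bounds such as \cite{JSTV} use the worst constant among the pieces, as \eqref{old} does. We know of no earlier removal of \eqref{mom}.

Section 2 contains two estimates for $\E_R$. Section 3 treats the spectral gap, Section 4 the stronger inequalities, and Section 5 gives examples.

\section{The Dirichlet forms}

We first list the known facts that we use. A conservative Dirichlet form is unchanged by adding constants, does not increase under normal contractions, and satisfies $\D(f^+)+\D(f^-)\le\D(f)$. On a probability space $(\Omega,P)$, with $\hat f=f-P(f)$,
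\begin{align}
\Ent(f^2)&\ge\|f\|_2^2\log\frac1{P(f\ne0)},\label{jensen}\\
\Ent(f^2)&\le\Ent(\hat f^2)+2\Var(f),\label{roth}\\
\|f\|_p^2&\ge P(f)^2+(p-1)\|\hat f\|_p^2,\qquad1\le p\le2.\label{rx}
\end{align}
These are Jensen's inequality, Rothaus' lemma \cite{Ro}, and the convexity inequality of \cite{RX}.

Each of the functionals $\Phi(f)=\Var(f)$, $\Ent(f^2)$, $D_p(f)$ is subadditive over the coordinates of a product measure \cite{LO}. For independent particles let $\Nn(F_n)=\sum_{i\le n}\mu(\Var_iF_n)$, where $\Var_i$ is the variance in $x_i$. Subadditivity gives
\begin{equation}\label{tens}
\Phi\le A\E_\nu+B\Var\ \text{ on }L^2(\nu)
\quad\Longrightarrow\quad
\Phi\le A\E_0^{(n)}+B\Nn\ \text{ on }H_n .
\end{equation}

Conditioning on the number of particles gives, with $r_n=\|F_n\|_2$ and $t_n=\|F_n\|_p$,
\begin{equation}\label{split}
\begin{split}
\Ent_\pi(F^2)&=\Ent_\vr(r^2)+\sum_n\vr_n\Ent(F_n^2),\\
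D_p(F)&=D_p(t)+\sum_n\vr_nD_p(F_n).
\end{split}
\end{equation}
By taking each $F_n$ constant, we see that every inequality considered here passes from $\E$ to $\E_Q$ with the same constants.

The proofs in \cite{RW} use $\E_Q(r)\le\E_R(F)$ and $\E_Q(t)\le\E_R(F)$. The following lemma contains both, and also controls the complementary part of the norm.

\begin{lem}\label{semi}
Let $\|\cdot\|_*\le\|\cdot\|_2$ be a seminorm on $L^2(\mu)$. Put $t_n=\|F_n\|_*$ and $s_n=(\|F_n\|_2^2-t_n^2)^{1/2}$. Then $\E_Q(t)+\E_Q(s)\le\E_R(F)$.
\end{lem}

\begin{proof}
For $z>0$ we have $\|F_n-zF_m\|_2^2\ge\|F_n-zF_m\|_*^2\ge(t_n-zt_m)^2$. Expanding,
\[
2z\big(\langle F_n,F_m\rangle-t_nt_m\big)\le s_n^2+z^2s_m^2 .
\]
Optimizing in $z$ gives $\langle F_n,F_m\rangle\le t_nt_m+s_ns_m$. Hence
$(t_n-t_m)^2+(s_n-s_m)^2\le\|F_n-F_m\|_2^2$, and we sum over $n<m$.
\end{proof}

For $k\ge1$ and $n<m$ define
\[
c_k(n,m)=\Big(\binom nk\Big/\binom mk\Big)^{1/2}=\prod_{i=0}^{k-1}\Big(\frac{n-i}{m-i}\Big)^{1/2}\quad\text{if }n\ge k,
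\]
and $c_k(n,m)=0$ if $n<k$. Thus $c_k(n,m)^2$ is the probability that $k$ marked particles all survive a jump from $m$ to $n$. For sequences $u$ with $u_n=0$ for $n<k$, put
\[
\Q_k(u)=\sum_{n<m}\vr_nq_{nm}\big(u_n^2+u_m^2-2c_k(n,m)u_nu_m\big),\qquad
\lambda_k=\inf_{\vr(u^2)=1}\Q_k(u).
\]
The infimum may be restricted to $u\ge0$. Since $c_k$ decreases in $k$, the numbers $\lambda_k$ are nondecreasing. Also $\lambda_k\le q_k$.

For independent particles we use the Hoeffding decomposition (see \cite{ES}):
\[
F_n=\sum_{k=0}^nF_{n,k},\qquad F_{n,0}=\mu(F_n),\qquad
F_{n,k}=\binom nk^{-1/2}\sum_{I\subset\{1,\dots,n\},\,|I|=k}h_{n,k}(x_I).
\]
Here $h_{n,k}\in L^2(\nu^k)$ is symmetric and has integral zero in each variable. Terms belonging to different sets $I$ are orthogonal. Put $u_n^k=\|F_{n,k}\|_2=\|h_{n,k}\|_2$, and $u_n^k=0$ for $n<k$. Then $\Nn(F_n)=\sum_kk(u_n^k)^2$. The case $k=1$ of the correlation estimate below is the maximal correlation formula of \cite{DKS}.

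\begin{lem}\label{chaos}
For independent particles, with $\bar F_n=\mu(F_n)$,
\begin{align}
\E_R(F)&\ge\E_Q(\bar F)+\sum_{k\ge1}\Q_k(u^k),\label{ch1}\\
\E_R(F)&\ge\sum_{n\ge1}\vr_n\frac{q_n}{2n+1}\,\Nn(F_n).\label{ch2}
\end{align}
\end{lem}

\begin{proof}
For $1\le k\le n<m$, counting the common sets $I$ gives
\[
\langle F_{n,k},F_{m,k}\rangle=c_k(n,m)\langle h_{n,k},h_{m,k}\rangle\le c_k(n,m)u_n^ku_m^k .
\]
Components of different orders are orthogonal, so \eqref{ch1} follows.

For \eqref{ch2}, we claim that for $n<m$, with $u=u^k$,
\begin{equation}\label{edge}
u_n^2+u_m^2-2c_k(n,m)u_nu_m\ge\frac{k}{2n+1}u_n^2+\frac{k}{2m+1}u_m^2 .
\end{equation}
If $n<k$, this holds because $u_n=0$, and $u_m=0$ unless $k\le m$. If $n\ge k$, then $k(n+1)\ge1$ gives
\begin{align*}
\Big(1-\frac k{2n+1}\Big)\Big(1-\frac k{2m+1}\Big)
&\ge1-\frac{k(4n+4-k)}{4(n+1)^2-1}\ge1-\frac k{n+1}\\
&=c_k(n,n+1)^2\ge c_k(n,m)^2 .
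\end{align*}
This is the determinant condition for \eqref{edge}. Multiplying \eqref{edge} by $\vr_nq_{nm}$, summing, and using reversibility, we get
$\Q_k(u^k)\ge k\sum_n\vr_n\frac{q_n}{2n+1}(u_n^k)^2$. Now sum over $k$ and use \eqref{ch1}.
\end{proof}

\section{The Poincar\'e inequality}

Let $\lambda_D=\inf\{\E_Q(u):u_0=0,\ \vr(u^2)=1\}$. The lower bound in part (2) below, together with $\lambda_D\ge\vr_0\gap(\E_Q)$, is contained in the proof of \cite[Theorem 3.1]{RW}.

\begin{thm}\label{gap}
$(1)$ For independent particles,
\[
\gap(\E)=\gap(\E_Q)\wedge\big(\lambda_1+\gap(\E_\nu)\big).
\]
$(2)$ For every exchangeable $\mu$ such that $\mu^{(1)}$ is not a Dirac measure,
\[
\lambda_D\le\gap(\E_R)\le\gap(\E_Q)\wedge\lambda_1 .
\]
For every $Q$, the upper bound is attained by product measures, and the lower bound is attained when $x_1=x_2=\cdots$ almost surely.
\end{thm}

\begin{proof}
(1) We have $\Var_\pi(F)=\Var_\vr(\bar F)+\sum_n\vr_n\Var(F_n)$. By \eqref{ch1}, the inequality $\lambda_k\ge\lambda_1$, and \eqref{tens},
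\[
\E(F)\ge\gap(\E_Q)\Var_\vr(\bar F)+\big(\lambda_1+\gap(\E_\nu)\big)\sum_n\vr_n\Var(F_n).
\]
This gives the lower bound.

For the upper bound, take $h$ of mean $0$ and variance $1$, and $u\ge0$ with $u_0=0$ and $\vr(u^2)=1$. Put $\Sigma_n=\sum_{i\le n}h(x_i)$, $F_0=0$ and $F_n=u_n\Sigma_n/\|\Sigma_n\|_2$. Then $\Var_\pi(F)=1$ and $\E(F)=\Q_1(u)+\E_\nu(h)$. Optimize in $u$ and $h$, and recall that $\gap(\E)\le\gap(\E_Q)$.

(2) Lemma \ref{semi}, applied to $F-F_0$ with the $L^2$-norm, gives
\[
\E_R(F)\ge\lambda_D\,\pi\big((F-F_0)^2\big)\ge\lambda_D\Var_\pi(F).
\]
For the upper bound use the test function from (1), and let $b=\mu(h(x_1)h(x_2))$. Since $\|\Sigma_n\|_2^2=n(1+(n-1)b)\ge0$ for every $n$, we have $b\ge0$. For $1\le n<m$, the correlation of $\Sigma_n$ and $\Sigma_m$ is therefore
\[
\Big(\frac{n(1+(m-1)b)}{m(1+(n-1)b)}\Big)^{1/2}\ge\sqrt{n/m}=c_1(n,m).
\]
Hence $\E_R(F)\le\Q_1(u)$. If all coordinates coincide, then $b=1$ and $\E_R(F)=\E_Q(u)$, so $\gap(\E_R)=\lambda_D$. For product measures apply (1) with $\E_\nu=0$.
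\end{proof}

\section{Log-Sobolev and related inequalities}

We begin with independent particles and treat interactions afterwards.

\begin{thm}\label{main}
For independent particles, let $\kappa=\inf_{n\ge1}q_n/n$ and $M=\LS(\E_\nu+\kappa\Var)$. Then
\[
\tfrac14\big(\LS(\E_Q)\wedge M\big)\le\LS(\E)\le\LS(\E_Q)\wedge4M .
\]
\end{thm}

\begin{proof}
For the lower bound we may assume that $\LS(\E_Q)\wedge M>0$. By \eqref{split}, Lemma \ref{semi} and \eqref{tens},
\[
\Ent_\pi(F^2)\le\frac{\E_R(F)}{\LS(\E_Q)}+\frac1M\Big(\E_0(F)+\kappa\sum_{n\ge1}\vr_n\Nn(F_n)\Big).
\]
Since $\kappa\le3q_n/(2n+1)$, inequality \eqref{ch2} bounds the last bracket by $\E_0(F)+3\E_R(F)$. The lower bound follows.

For the upper bound, write $L=\LS(\E)\le\LS(\E_Q)$ and assume $L>0$. Let $\nu(f^2)=1$. As in \cite{RW}, take $F_n=f^{\otimes n}$ for one $n\ge1$, and $F_m=0$ for $m\ne n$. Then
\begin{equation}\label{test}
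\pi(F^2)=\vr_n,\quad \Ent_\pi(F^2)\ge n\vr_n\Ent(f^2),\quad
\E(F)=\vr_n\big(n\E_\nu(f)+q_n\big).
\end{equation}
Dividing by $n\vr_n$ and taking the infimum over $n$, we obtain for all $f$
\begin{equation}\label{def}
L\Ent(f^2)\le\E_\nu(f)+\kappa\|f\|_2^2 .
\end{equation}

Let $m_f$ be a median of $f$. Apply \eqref{def} and \eqref{jensen} to $(f-m_f)^+$ and $(f-m_f)^-$, and add the results:
\[
(L\log2-\kappa)\|f-m_f\|_2^2\le\E_\nu(f).
\]
Whatever the sign of $L\log 2-\kappa$, it follows that
\[
L\log2\,\Var(f)\le\E_\nu(f)+\kappa\Var(f).
\]
Combining this with \eqref{roth} and with \eqref{def} for $\hat f$ gives
\[
L\Ent(f^2)\le\Big(1+\frac2{\log2}\Big)\big(\E_\nu(f)+\kappa\Var(f)\big).
\]
As $1+2/\log2<4$, we conclude that $L\le4M$.
\end{proof}

\begin{cor}\label{crit}
Let the particles be independent.

$(1)$ $\E$ satisfies a defective log-Sobolev inequality if and only if $\E_Q$ and $\E_\nu$ both do and, in addition,
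\[
\LS(\E_\nu)>0\qquad\text{or}\qquad\liminf_{n\to\infty}q_n/n>0 .
\]
Moreover, $\LS(\E)>0$ if and only if these conditions hold and $\LS(\E_Q)>0$.

$(2)$ $\E$ satisfies the super log-Sobolev inequality if and only if $\E_Q$ and $\E_\nu$ both do and $q_n/n\to\infty$.
\end{cor}

\begin{proof}
Suppose that $\E$ satisfies $LS(C,C')$. Then so does $\E_Q$, and \eqref{test} gives
\[
\Ent(f^2)\le C\E_\nu(f)+\frac{Cq_n+C'}{n}\|f\|_2^2,\qquad n\ge1 .
\]
The case $n=1$ is the required inequality for $\E_\nu$. With $\kappa_\infty=\liminf q_n/n$ we also get
\[
\Ent(f^2)\le C\big(\E_\nu(f)+\kappa_\infty\|f\|_2^2\big).
\]
If $\kappa_\infty=0$, then $\LS(\E_\nu)>0$. If $\kappa_\infty<\infty$ and $C$ can be taken arbitrarily small, then $|f|$ is constant for every $f$ in the dense domain of $\E_\nu$. This is impossible because $\nu$ is not a Dirac measure. Thus the conditions in (1) and (2) are necessary.

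Conversely, suppose that $\E_Q$ satisfies $LS(C,C_Q)$ and $\E_\nu$ satisfies $LS(C,C_\nu)$. By \eqref{roth},
\[
\Ent(f^2)\le C\E_\nu(f)+B\Var(f),
\]
where $B=C_\nu+2$, or $B=0$ if $C_\nu=0$. Suppose that $B\le Cq_n/(2n+1)$ for all $n$ larger than some $N$. Then \eqref{tens}, \eqref{ch2} and $\Nn(F_n)\le n\|F_n\|_2^2$ give
\[
\sum_n\vr_n\Ent(F_n^2)\le C\E(F)+BN\pi(F^2).
\]
By \eqref{split} and Lemma \ref{semi}, $\E$ satisfies $LS(2C,C_Q+BN)$. In (1), the condition on $B$ holds after enlarging $C$. In (2), it holds for every $C>0$.

Finally, $\LS(\E_Q)>0$ implies $\gap(\E_Q)>0$, and hence $\gap(\E)>0$ by \eqref{old}. The defect is then removed by \eqref{roth}.
\end{proof}

Testing $LS(C,C_Q)$ for $\E_Q$ on $1_{\{n\}}$ gives $\log(1/\vr_n)\le Cq_n+C_Q$. Under \eqref{mom} this yields $\liminf q_n/n\ge\delta/C$. So Corollary \ref{crit} contains the corresponding equivalences of \cite{RW}.

We turn to general $\phi$. If $\phi(2)>0$, then $\lambda_\phi>0$ is equivalent to the Poincar\'e inequality, which Theorem \ref{gap} settles. Otherwise put
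\[
\psi(k)=\sup_{1\le p<2}\frac{1\wedge k(2-p)}{\phi(p)} .
\]
For example, $\psi(k)=k^\alpha$ when $\phi(p)=(2-p)^\alpha$ with $0<\alpha\le1$.

\begin{thm}\label{phi}
Let the particles be independent and let $\phi(2)=0$. Then $\lambda_\phi(\E)>0$ if and only if $\lambda_\phi(\E_Q)>0$ and one of the following holds:

{\rm(a)} $\lambda_\phi(\E_\nu)>0$;

{\rm(b)} $\lambda_\phi(\E_\nu+\Var)>0$ and $\inf_{k\ge1}\lambda_k/\psi(k)>0$.
\end{thm}

\begin{proof}
\emph{Necessity.} We know that $\lambda_\phi(\E_Q)\ge\lambda_\phi(\E)$. Take $F_1=f$ and $F_n=\nu(f)$ for $n\ne1$. Then
\[
\E(F)=\vr_1\big(\E_\nu(f)+q_1\Var(f)\big),\qquad D_p(F)\ge\vr_1D_p(f),
\]
the second by \eqref{split}. Hence $\lambda_\phi(\E_\nu+q_1\Var)>0$. This gives the first condition in (b), and it gives (a) if $\gap(\E_\nu)>0$. It remains to show that
\begin{equation}\label{nec}
\gap(\E_\nu)=0\quad\Longrightarrow\quad\lambda_\phi(\E)\,\psi(k)\le15\lambda_k\quad\text{for all }k\ge1 .
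\end{equation}

Fix $\varepsilon>0$. Splitting a function of small energy at its median, we find $g\ge0$ with $\nu(g>0)\le\frac12$, $\|g\|_2=1$ and $\E_\nu(g)\le\varepsilon$. Since $\nu(g)^2\le\frac12\le\Var(g)$, the function $h=\hat g/\|\hat g\|_2$ satisfies $h\ge-1$ and $\E_\nu(h)\le2\varepsilon$. For $n\ge k$ define $\theta_n\in(0,\pi/4]$ by $\sin^2\theta_n=k/(2n)$, and put
\[
f_n=\cos\theta_n+h\sin\theta_n\ge0,\qquad F_n=u_nf_n^{\otimes n}.
\]
Here $u\ge0$ vanishes below $k$ and $\vr(u^2)=1$, and we set $F_n=0$ for $n<k$. Then
\[
\|F\|_2=1,\qquad \E_0(F)\le k\varepsilon,\qquad \|F\|_1\le\sup_{n\ge k}\cos^n\theta_n\le e^{-k/4}.
\]
H\"older's inequality gives $\|F\|_p\le\|F\|_1^{(2-p)/p}$, so
\[
D_p(F)\ge1-e^{-k(2-p)/4}\ge\tfrac15\big(1\wedge k(2-p)\big).
\]

For $k\le n<m$ put $y=k(1-n/m)$ and
\[
\omega=\langle f_n^{\otimes n},f_m^{\otimes m}\rangle=\cos^n(\theta_n-\theta_m)\cos^{m-n}\theta_m\in[0,1].
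\]
We have $\sin^2(\theta_n-\theta_m)\le\sin(\theta_n-\theta_m)\sin(\theta_n+\theta_m)=\sin^2\theta_n-\sin^2\theta_m$. Therefore
\[
1-\omega\le1-\omega^2\le n\sin^2(\theta_n-\theta_m)+(m-n)\sin^2\theta_m\le y .
\]
On the other hand $c_k(n,m)\le(n/m)^{k/2}\le e^{-y/2}$, so $1-c_k(n,m)\ge\frac13(1\wedge y)$. Thus
\[
\|F_m-F_n\|_2^2=(u_m-u_n)^2+2(1-\omega)u_nu_m\le3\big(u_n^2+u_m^2-2c_k(n,m)u_nu_m\big).
\]
The outer inequality is trivial for $n<k$. Hence $\E_R(F)\le3\Q_k(u)$, and
\[
\tfrac15\lambda_\phi(\E)\psi(k)\le3\Q_k(u)+k\varepsilon .
\]
Letting $\varepsilon\to0$ and optimizing in $u$ proves \eqref{nec}.

\emph{Sufficiency.} By \eqref{split} and Lemma \ref{semi}, it suffices to find $C$, independent of $p$, such that
\begin{equation}\label{goal}
\sum_n\vr_nD_p(F_n)\le C\phi(p)\E(F).
\end{equation}
Under (a) this follows from \eqref{tens}. Assume (b), so that $D_p(f)\le C_0\phi(p)(\E_\nu(f)+\|f\|_2^2)$ for some $C_0$. Write $\tau=2-p$.

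We first improve the coefficient of the defect from $\phi(p)$ to $\tau$. Choose $p_0<2$ with $C_0\phi(p_0)\le\frac14$, and $K\ge1$ with $K^{-2(2/p_0-1)}\le\frac12$. If $\nu(g\ne0)\le K^{-2}$, then H\"older's inequality gives $D_{p_0}(g)\ge\frac12\|g\|_2^2$. It follows that $\|g\|_2^2\le\E_\nu(g)$, and so $D_p(g)\le2C_0\phi(p)\E_\nu(g)$ for all $p$.

Let $\|f\|_2=1$. The preceding bound applies to $g=(|f|-K)^+$. For $\chi(x)=x^2-x^p$ we have
\[
\chi'(x)=x\big(\tau+p(1-x^{-\tau})\big)\le\tau x(1+2\log^+x)\le2\tau(1+x^2).
\]
Hence $\chi(|f|)\le\chi(g)+2K\tau(1+f^2)$. Also $D_p(f)\le\frac2p(1-\|f\|_p^p)\le2\nu(\chi(|f|))$, while $\nu(\chi(g))\le D_p(g)$ because $\|g\|_p\le1$. By homogeneity, for all $f$,
\[
D_p(f)\le4C_0\phi(p)\E_\nu(f)+8K\tau\|f\|_2^2 .
\]
By \eqref{rx}, $D_p(f)\le D_p(\hat f)+\tau\Var(f)$. Applying the last display to $\hat f$, and then \eqref{tens}, we obtain
\begin{equation}\label{mixed}
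D_p\le4C_0\phi(p)\E_0^{(n)}+9K\tau\,\Nn\quad\text{on }H_n .
\end{equation}

Next we smooth by a Markov operator, in the manner of Beckner \cite{Be}. Let $S$ be the $n$-fold tensor power of $f\mapsto e^{-\tau}f+(1-e^{-\tau})\nu(f)$. It contracts $L^p$ and multiplies $F_{n,k}$ by $e^{-\tau k}$. It does not increase $\E_0^{(n)}$: its $i$th factor multiplies the $i$th term of the form by $e^{-2\tau}$, and does not increase the other terms, by convexity. Applying \eqref{mixed} to $SF_n$ gives
\begin{align*}
D_p(F_n)&\le\|F_n\|_2^2-\|SF_n\|_2^2+D_p(SF_n)\\
&\le4C_0\phi(p)\E_0^{(n)}(F_n)+\sum_{k\ge1}\big(1-e^{-2\tau k}+9K\tau ke^{-2\tau k}\big)(u_n^k)^2 .
\end{align*}
The coefficient in the sum is at most $11K(1\wedge\tau k)\le11K\phi(p)\psi(k)$. By (b), $\psi(k)\le C_1\lambda_k$ for some $C_1$. Since $\sum_k\lambda_k\vr((u^k)^2)\le\E_R(F)$ by \eqref{ch1}, summing over $n$ gives \eqref{goal}.
\end{proof}

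We now allow any exchangeable $\mu$ and any forms $\E_0^{(n)}$. The \emph{spectral profile} of $\D$ (see \cite{GMT}) is
\[
\Lambda(\D,a)=\inf\{\D(f):\|f\|_2=1,\ P(f\ne0)\le a\},\qquad0<a<1,
\]
with $\inf\emptyset=\infty$. We use the $n$-particle profiles $W_n(a)=\Lambda(\E_0^{(n)},a)$ as a potential on $\mathbb Z_+$, and set
\[
\Theta(a)=\inf\Big\{\E_Q(u)+\sum_{n\ge1}\vr_nW_n(a)u_n^2:\ u_0=0,\ \vr(u^2)=1\Big\},
\]
with the convention $\infty\cdot0=0$.

\begin{thm}\label{prof}
$(1)$ For every system and every $a\in(0,1)$,
\[
\Lambda(\E,a^2/2)\ge\tfrac17\big(\Lambda(\E_Q,a)\wedge\Theta(a)\big).
\]
$(2)$ Let $Q$ and finite numbers $0\le w_n(2)\le w_n(3)\le\cdots$ $(n\ge1)$ be given. There is a system such that $W_n(2^{-j})=w_n(j)$ for all $n\ge1$ and $j\ge2$, and
\[
\Lambda(\E,2^{-j})\le\Lambda(\E_Q,2^{-j})\wedge\Theta(2^{-j}),\qquad j\ge2 .
\]
\end{thm}

\begin{proof}
(1) Let $\pi(F^2)=1$ and $\pi(F\ne0)\le a^2/2$. Define $t$ and $s$ as in Lemma \ref{semi}, for the seminorm
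\[
\|f\|_*=\sup\{\|f1_A\|_2:\mu(A)\le a/2\}.
\]
Then $s_n=\inf_{\mu(A)\le a/2}\|F_n1_{A^c}\|_2$, which vanishes when $\mu(F_n\ne0)\le a/2$. Markov's inequality gives $\vr(s\ne0)\le a$. Hence
\[
\E_Q(s)\ge\Lambda(\E_Q,a)\,\vr(s^2).
\]

Choose $z_n\ge0$ with $\mu(|F_n|>z_n)\le a\le\mu(|F_n|\ge z_n)$, and put $g_n=(|F_n|-z_n)^+$. If $\mu(A)\le a/2$, then
\[
\|F_n1_{A^c}\|_2\ge z_n\sqrt{a/2},\qquad \|F_n1_A\|_2\le\|g_n\|_2+z_n\sqrt{a/2}.
\]
Thus $u_n:=(t_n-s_n)^+\le\|g_n\|_2$. Since $F_0$ is constant, $g_0=0$ and so $u_0=0$. For $n\ge1$,
\[
\E_0^{(n)}(F_n)\ge\E_0^{(n)}(g_n)\ge W_n(a)u_n^2 .
\]

Let $\sigma=(3+\sqrt5)/2$, so that $(x\pm y)^2+y^2\le\sigma(x^2+y^2)$ for all real $x,y$. By Lemma \ref{semi},
\[
\E_Q(u)+\E_Q(s)\le\E_Q(t-s)+\E_Q(s)\le\sigma\E_R(F).
\]
Also $t\le u+s$, so $1=\vr(t^2+s^2)\le\sigma\vr(u^2+s^2)$. Combining these estimates,
\[
\sigma\E(F)\ge\Theta(a)\vr(u^2)+\Lambda(\E_Q,a)\vr(s^2)\ge\sigma^{-1}\big(\Lambda(\E_Q,a)\wedge\Theta(a)\big).
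\]
Since $\sigma^2<7$, this proves (1).

(2) Take $E=\{1,2,\dots\}$, and let all particles occupy the same site $j$ with probability $2^{-j}$. For $n\ge1$, elements of $H_n$ are then functions of this site. Put
\[
\E_0^{(n)}(f)=\sum_{i\ge2}2^{-i}w_n(i)\big(f(i)-f(1)\big)^2 .
\]
If $\mu(f\ne0)\le2^{-j}$, then $f$ vanishes below $j$. Hence $W_n(2^{-j})=w_n(j)$, the infimum being attained at a multiple of $1_{\{j\}}$. The functions $F_n=u_n1_{\{j\}}$ with $u_0=0$ show that $\Lambda(\E,2^{-j})\le\Theta(2^{-j})$. Functions of the particle number give the other bound.
\end{proof}

We recall two standard equivalences \cite{BCLS,W00}. A form $\D$ satisfies the super Poincar\'e inequality if and only if $\Lambda(\D,a)\to\infty$ as $a\to0$. It satisfies a defective log-Sobolev inequality if and only if $\liminf_{a\to0}\Lambda(\D,a)/\log(1/a)>0$. Necessity comes from the Cauchy--Schwarz inequality and from \eqref{jensen}, respectively. Sufficiency comes from applying the definition of $\Lambda$ to $(|f|-\|f\|_1/a)^+$, respectively to the slices $(|f|-2^j)^+\wedge2^j$ of a unit vector $f$.

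\begin{cor}\label{inter}
$(1)$ For every system, $\E$ satisfies the super Poincar\'e inequality if and only if $\E_Q$ and each $\E_0^{(n)}$ do. No uniformity in $n$ is required.

$(2)$ If $\LS(\E_Q)>0$ and $\liminf_{a\to0}\Theta(a)/\log(1/a)>0$, then $\LS(\E)>0$. For the systems of Theorem $\ref{prof}(2)$, these conditions are also necessary.
\end{cor}

\begin{proof}
(1) Functions carried by configurations of exactly $n$ particles show that $\Lambda(\E,a)\le W_n(a)+q_n$. This gives necessity.

For sufficiency, by Theorem \ref{prof} we need only show that $\Theta(a)\to\infty$. Fix $r>0$, let $\beta$ be the corresponding constant for $\E_Q$, and choose $N$ with $4\beta\vr((N,\infty))\le1$. For $u_0=0$ we have
\[
\vr(|u|)^2\le2\vr(u^21_{[1,N]})+2\vr((N,\infty))\vr(u^2),
\]
and therefore
\[
\tfrac12\vr(u^2)\le r\E_Q(u)+2\beta\vr(u^21_{[1,N]}).
\]
For small $a$ we have $W_n(a)\ge2\beta/r$ for all $1\le n\le N$. Then $\Theta(a)\ge1/(2r)$, and $r$ is arbitrary.

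(2) Theorem \ref{prof}(1) gives a defective inequality for $\E$, and \eqref{old} and \eqref{roth} remove the defect. The last assertion follows from Theorem \ref{prof}(2) and the monotonicity of $\Theta$.
\end{proof}

For independent particles, the condition on the motions in (1) just says that $\E_\nu$ satisfies the super Poincar\'e inequality. Indeed, this inequality passes to finite products when it is applied to one coordinate at a time.

\section{Examples}

In this section the particles are independent and $Q$ is a birth and death chain. We write $w_n=\vr_nq_{n,n+1}$.

\paragraph{Example 5.1 (the spectral gap).}
The substitution $u_n=\sqrt n\,g_n$ gives $\vr(u^2)=\sum_nn\vr_ng_n^2$ and
\[
\Q_1(u)=\sum_{n\ge1}nw_n(g_{n+1}-g_n)^2+\sum_{n\ge1}\vr_nq_{n,n-1}g_n^2 .
\]
If $q_{n,n-1}=n$ and $\vr$ has finite mean, then $\lambda_1=1$, attained at constant $g$. Hence $\gap(\E_R)=\gap(\E_Q)\wedge1$, whatever the birth rates. This covers the mixed Poisson forms of \cite{Deng} with finite intensity. For the constant birth rate $z$ we recover the Poisson value $\gap(\E_R)=1$, whereas the lower bound in \eqref{old} is $e^{-z}$.

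\paragraph{Example 5.2 (the moment condition).}
Put $T_n=\vr([n,\infty))$. By the Hardy criterion (see \cite{Mi} and \cite[Example 5.1]{RW}), $\LS(\E_Q)>0$ if and only if
\[
\sup_nT_{n+1}\log(1/T_{n+1})\sum_{j\le n}w_j^{-1}<\infty .
\]
Let $G(x)=x\log(e/x)$, and define the rates by $w_n^{-1}=G(T_{n+1})^{-1}-G(T_n)^{-1}$. The sum telescopes, so $\LS(\E_Q)>0$ for every $\vr$.

(i) Take $T_n=1/(n+1)$. Then $q_n\sim2n^2\log n$. By Corollary \ref{crit}, $\LS(\E)>0$ whenever $\E_\nu$ satisfies a defective log-Sobolev inequality. Here $\vr$ does not even have a finite mean, so \eqref{mom} is not necessary.

(ii) Take $T$ strictly decreasing, with $T_0=1$ and
\[
(T_{n-1},T_n,T_{n+1})=8^{-j}(4,2,1)\qquad\text{at }n=4^j,\ j\ge1 .
\]
Since $G(x/2)\le\frac12(1+\log2)G(x)$ for $x\le1$, both $w_{n-1}$ and $w_n$ are $O(j8^{-j})$ at $n=4^j$, while $\vr_n=8^{-j}$. Thus $q_{4^j}=O(j)$. If $E$ has two points and $\E_\nu=0$, then $\E_Q$ and $\E_\nu$ satisfy defective log-Sobolev inequalities, but $\E$ does not. So \eqref{mom} cannot simply be dropped.

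(iii) In (ii), multiply each $w_n$ by $\log(n+2)$. The new $\E_Q$ satisfies the super log-Sobolev inequality, because the factors tend to infinity and finitely many edges contribute a bounded form. However, $q_{4^j}=O(j^2)$. By Corollary \ref{crit}(2), no choice of $\E_\nu$ makes $\E$ satisfy the super log-Sobolev inequality.

\paragraph{Example 5.3 (pure reaction on a finite space).}
Let $E$ be finite, $\E_\nu=0$ and $\nu_*=\min_x\nu(\{x\})>0$. By \cite{DS}, $\LS(\Var)=(1-2\nu_*)/\log(1/\nu_*-1)$, read as $1/2$ when $\nu_*=1/2$. Theorem \ref{main} shows that $\LS(\E_R)$ is within a factor $4$ of
\[
\LS(\E_Q)\wedge\Big(\frac{1-2\nu_*}{\log(1/\nu_*-1)}\,\inf_{n\ge1}\frac{q_n}n\Big).
\]
This makes \cite[Example 5.3]{RW} quantitative and removes its moment assumption.

\begin{thebibliography}{99}

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, \emph{Sobolev inequalities in disguise}, Indiana Univ. Math. J. 44 (1995), 1033--1074.

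\bibitem{Be} W. Beckner, \emph{A generalized Poincar\'e inequality for Gaussian measures}, Proc. Amer. Math. Soc. 105 (1989), 397--400.

\bibitem{DKS} A. Dembo, A. Kagan and L. A. Shepp, \emph{Remarks on the maximum correlation coefficient}, Bernoulli 7 (2001), 343--350.

\bibitem{Deng} C.-S. Deng, \emph{Poincar\'e and weak Poincar\'e inequalities for the mixed Poisson measures}, arXiv:1110.5052.

\bibitem{DW} C.-S. Deng and F.-Y. Wang, \emph{Exponential convergence rates of second quantization semigroups and applications}, arXiv:1012.5689.

\bibitem{DS} P. Diaconis and L. Saloff-Coste, \emph{Logarithmic Sobolev inequalities for finite Markov chains}, Ann. Appl. Probab. 6 (1996), 695--750.

\bibitem{ES} B. Efron and C. Stein, \emph{The jackknife estimate of variance}, Ann. Statist. 9 (1981), 586--596.

\bibitem{GMT} S. Goel, R. Montenegro and P. Tetali, \emph{Mixing time bounds via the spectral profile}, Electron. J. Probab. 11 (2006), 1--26.

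\bibitem{GHP} N. Gozlan, R. Herry and G. Peccati, \emph{Transport inequalities for random point measures}, arXiv:2002.04923.

\bibitem{JSTV} M. Jerrum, J.-B. Son, P. Tetali and E. Vigoda, \emph{Elementary bounds on Poincar\'e and log-Sobolev constants for decomposable Markov chains}, Ann. Appl. Probab. 14 (2004), 1741--1765.

\bibitem{KKO} Y. Kondratiev, T. Kuna and N. Ohlerich, \emph{Spectral gap for Glauber type dynamics for a special class of potentials}, Electron. J. Probab. 18 (2013), no. 42.

\bibitem{LO} R. Lata{\l}a and K. Oleszkiewicz, \emph{Between Sobolev and Poincar\'e}, Lecture Notes in Math. 1745, Springer, 2000, 147--168.

\bibitem{Mi} L. Miclo, \emph{An example of application of discrete Hardy's inequalities}, Markov Process. Related Fields 5 (1999), 319--330.

\bibitem{RX} \'E. Ricard and Q. Xu, \emph{A noncommutative martingale convexity inequality}, Ann. Probab. 44 (2016), 867--882.

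\bibitem{RW} M. R\"ockner and F.-Y. Wang, \emph{Functional inequalities for particle systems on Polish spaces}, Potential Anal. 24 (2006), 223--243; arXiv:math/0512100.

\bibitem{Ro} O. S. Rothaus, \emph{Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities}, J. Funct. Anal. 64 (1985), 296--313.

\bibitem{W00} F.-Y. Wang, \emph{Functional inequalities for empty essential spectrum}, J. Funct. Anal. 170 (2000), 219--245.

\bibitem{W05} F.-Y. Wang, \emph{A generalization of Poincar\'e and log-Sobolev inequalities}, Potential Anal. 22 (2005), 1--15.

\bibitem{Wu} L. Wu, \emph{A new modified logarithmic Sobolev inequality for Poisson point processes and several applications}, Probab. Theory Related Fields 118 (2000), 427--438.

\end{thebibliography}
\end{document}
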